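\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{mainresult}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{propositionA}[mainresult]{Proposition}
\newtheorem{theoremA}[mainresult]{Theorem}

\theoremstyle{definition}
\newtheorem{definitionA}[mainresult]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\RRR}{\mathbb R}
\newcommand{\CCc}{\mathcal C}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[A short construction of length-expanding Lipschitz maps]
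{A short construction of length-expanding Lipschitz maps on totally regular continua}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 37B45; Secondary 37B05, 54F50, 28A75}

\keywords{Length-expanding map, Lipschitz map, totally regular continuum,
light map, bounded variation, convex metric.}

\begin{abstract}
\v Spitalsk\'y proved that every non-degenerate totally regular continuum has a
convex metric for which there are length-expanding Lipschitz maps from and onto
the unit interval, with constants independent of the continuum. We give a short
proof of this theorem that uses neither inverse limits nor metrics on
approximating graphs. We fix a path filling the continuum and construct, as a
sum of bumps, a light real function whose variation along every piece of the
path is at most nine times its oscillation there. The metric and both maps are
then read off from this function.
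\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

For $k\ge3$ let $f_k$ be the generalized tent map of $I=[0,1]$: its value at
$i/k$ is $0$ for even $i$ and $1$ for odd $i$, and it is affine between these
points. This map is Lipschitz, and it stretches every interval by a factor of at
least $k/2$ unless it maps the interval onto $I$. The first property keeps the
entropy finite and the second one forces exactness.

In \cite{Spi}, \v Spitalsk\'y constructed maps with these two properties on all
totally regular continua, a class which contains graphs and dendrites. A
continuum is \emph{totally regular} if, whatever countable set $P$ is given,
each point has arbitrarily small neighborhoods whose boundaries are finite and
miss $P$. His maps yield exactly Devaney chaotic systems with finite entropy and
specification \cite[Corollary~E]{Spi}, and they are used in the study of small
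entropy in \cite{Spi2,Spi3}. For the existence of chaotic maps on more general
Peano continua see Agronsky and Ceder \cite{AC} and Karasov\'a and Vejnar
\cite{KV}. The aim of this paper is to give a short proof of the main theorems
of \cite{Spi}.

We keep the terminology of \cite{Spi}. The \emph{length} in a metric space
$(X,d)$ is the one-dimensional Hausdorff measure $\HH_d$. A system of
non-degenerate subcontinua is \emph{dense} if each nonempty open set includes
one of them. We write $d_I$ for the usual metric on $I$ and $\CCc_I$ for the
system of non-degenerate closed intervals in $I$. The set $\Cut_X(a,b)$, or
$\Cut(a,b)$, consists of the points $c\ne a,b$ for which no component of
$X\setminus\{c\}$ contains both $a$ and $b$.

\begin{definitionA}
Let $\CCc$ and $\CCc'$ be dense systems in non-degenerate continua $(X,d)$ and
$(X',d')$ of finite length, and let $\varrho>1$. A Lipschitz-$L$ surjection
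$f:(X,d,\CCc)\to(X',d',\CCc')$ is \emph{$(\varrho,L)$-length-expanding
Lipschitz}, or \emph{$(\varrho,L)$-LEL}, if for each $C\in\CCc$ we have
$f(C)\in\CCc'$ and
$$
 f(C)=X'\qquad\text{or}\qquad \HH_{d'}(f(C))\ge\varrho\cdot\HH_d(C).
$$
\end{definitionA}

Our proof rests on the following statement, which involves no metric on $X$.
A continuous map is \emph{light} if it is constant on no non-degenerate
continuum. By $\var_Jf$ we mean the total variation of a real function $f$ on
$J$, and $\abs{\,\cdot\,}$ is the Lebesgue measure.

\begin{propositionA}\label{P:light}
Let $a,b$ be points of a non-degenerate totally regular continuum $X$. There are
light surjections $\kappa:I\to X$ and $\psi:X\to I$ such that $\kappa(0)=a$,
$\kappa(1)=b$, $\psi(a)=0$ and
$$
 \var_J(\psi\circ\kappa)\le9\cdot\abs{\psi\circ\kappa(J)}
 \qquad\text{for every }J\in\CCc_I.
$$
If $\Cut(a,b)$ is uncountable and $0<\delta\le1$, one can also have $\psi(b)=1$
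and $\var_I(\psi\circ\kappa)<1+\delta$.
\end{propositionA}

From it we deduce Theorems~C and D of \cite{Spi}, which keep their letters here.

\begin{theoremA}\label{T:C}
Let $a,b$ be points of a non-degenerate totally regular continuum $X$. Then $X$
has a compatible convex metric $d=d_{X,a,b}$, and there are Lipschitz
surjections $\varphi_{X,a,b}:I\to X$ and $\psi_{X,a,b}:X\to I$, such that:
\begin{enumerate}
\item[(a)] $\HH_d(X)=1$;
\item[(b)] $\CCc=\CCc_{X,a,b}=\{\varphi_{X,a,b}(J):J\in\CCc_I\}$ is a dense
 system;
\item[(c)] for each $\varrho>1$ there is $k\ge3$ for which both
 \begin{align*}
  \varphi=\varphi_{X,a,b}\circ f_k&:(I,d_I,\CCc_I)\to(X,d,\CCc),\\
  \psi=f_k\circ\psi_{X,a,b}&:(X,d,\CCc)\to(I,d_I,\CCc_I)
 \end{align*}
 are $(\varrho,180\varrho)$-LEL, and $\varphi(0)=a$, $\varphi(1)=b$,
 $\psi(a)=0$;
\item[(d)] if $\Cut(a,b)$ is uncountable, then also $d(a,b)>1/2$ and
 $\psi(b)=1$.
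\end{enumerate}
\end{theoremA}

\begin{theoremA}\label{T:D}
Let $X,X'$ be non-degenerate totally regular continua, $a,b\in X$,
$a',b'\in X'$ and $\varrho>1$. There is a $(\varrho,(180\varrho)^2)$-LEL map
$$
 f:(X,d_{X,a,b},\CCc_{X,a,b})\to(X',d_{X',a',b'},\CCc_{X',a',b'})
$$
which is a composition of LEL maps $X\to I$ and $I\to X'$ and sends $a$ to $a'$.
If $\Cut_X(a,b)$ is uncountable, it also sends $b$ to $b'$.
\end{theoremA}

The proof in \cite{Spi}, the only earlier one we know, starts from the
representation of $X$ as a monotone inverse limit of graphs \cite{BNT}. It
builds a metric and a path on each graph, proves length estimates uniformly
along the sequence, and carries the metrics, the paths and the Hausdorff
measures to the limit. Here the path is fixed first and the metric comes last,
so only one real function is constructed inductively. A single count of
intervals of monotonicity (Lemma~\ref{L:perturb}) takes the place of the length
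estimates. Apart from textbook facts we use only the classical characterization
of totally regular continua due to Eilenberg and Harrold
(Theorem~\ref{T:EH}), which gives finite length and says nothing about
expansion.

Several ingredients are borrowed. From \cite{Spi} we take the principle that
each new piece should be small compared with all that was built before, the form
of Proposition~\ref{P:metric}, and the final composition with $f_k$. The path in
Lemma~\ref{L:path} is a version, with prescribed ends, of Wa\.zewski's
parametrization of continua of finite length; see Alberti and Ottolini
\cite[Theorem~4.4]{AO}. We prove it by the usual exhaustion by arcs, as in
\cite[Chapter~3]{Fal}. The metric is the standard quotient metric
\cite[Section~3.1]{BBI}; a related construction on totally regular continua
appears in \cite[Section~5]{SXY}.

Section~\ref{S:outline} outlines the argument and Section~\ref{S:prelim} lists
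the facts used. Proposition~\ref{P:light} is proved in Section~\ref{S:light},
the metric is defined in Section~\ref{S:metric}, and Theorems~\ref{T:C} and
\ref{T:D} are derived in Section~\ref{S:main}.

\section{Outline of the proofs of Theorems~\ref{T:C} and \ref{T:D}}\label{S:outline}

The maps $\kappa$ and $\psi$ of Proposition~\ref{P:light} are obtained as
follows.
\begin{itemize}
\item We give $X$ any metric of finite length and take a Lipschitz path
 $\kappa$ which fills $X$ and visits almost every point at most twice
 (Lemma~\ref{L:path}).
\item There is a countable set $D$, meeting every non-degenerate subcontinuum,
 at whose points one can place arbitrarily narrow bumps that $\kappa$ climbs at
 most twice (Lemma~\ref{L:bumps}).
\item Adding a low bump where a piecewise monotone function is constant hardly
 affects the ratio of variation to oscillation on intervals of large
 oscillation. On the other intervals the new function has at most eight
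 monotone pieces (Lemma~\ref{L:perturb}).
\item Adding one bump at each point of $D$ produces the light function $\psi$.
\end{itemize}
We then reparametrize $\kappa$ so that $\psi\circ\kappa$ has constant speed, and
give $X$ the largest metric in which the path moves no faster than that. Up to
normalization, the path and $\psi$ are the maps $\varphi_{X,a,b}$ and
$\psi_{X,a,b}$.

\section{Preliminaries}\label{S:prelim}

\subsection{Continua}\label{SS:continua}
A \emph{continuum} is a nonempty compact connected metric space. Its subcontinua
form a compact space in the Hausdorff metric \cite[Chapter~4]{Nad}. A metric $d$
is \emph{convex} if any two points $x,y$ have a midpoint, that is, a point at
distance $d(x,y)/2$ from each. A function is \emph{locally constant at} $x$ if
it is constant on some neighborhood of $x$.

In a locally connected continuum, connected open sets are arcwise connected
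\cite[Chapter~8]{Nad}. So for $x\ne y$ the set $\Cut(x,y)\cup\{x,y\}$ is the
intersection of all arcs from $x$ to $y$. In particular, $\Cut(x,y)$ is a Borel
set. We shall also use that an uncountable Borel subset of a continuum contains
a Cantor set.

\subsection{Length and variation}
A Lipschitz-$L$ map multiplies the length of a set by at most $L$, and on $\RRR$
length is the Lebesgue measure. An arc of finite length has an arc-length
parametrization, which is Lipschitz-$1$ and carries the Lebesgue measure to the
length on the arc. Banach's indicatrix theorem \cite{Ban} says that, for a
continuous $F:J\to\RRR$ on a compact interval, $y\mapsto\#F^{-1}(y)$ is
measurable and its integral equals $\var_JF$.

We call a continuous function $f:I\to\RRR$ \emph{$M$-tame} if
$$
 \var_Jf\le M\cdot\abs{f(J)}\qquad\text{for every }J\in\CCc_I.
$$
Variation is lower semicontinuous, so uniform limits of $M$-tame functions are
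$M$-tame. Monotonicity is always meant in the non-strict sense, and
\emph{piecewise monotone} functions have finitely many pieces.

\subsection{Totally regular continua}
Totally regular continua are locally connected, as is every continuum with a
basis of sets with finite boundaries \cite[\S51]{Kur}. The following result is
due to Eilenberg and Harrold \cite{EH}; for this formulation see also
\cite[Section~2.1]{SXY}.

\begin{theorem}\label{T:EH}
A continuum is totally regular if and only if it has finite length in some
compatible metric.
\end{theorem}

\section{Light surjections $\kappa:I\to X$, $\psi:X\to I$}\label{S:light}

In this section $X$, $a$ and $b$ are as in Proposition~\ref{P:light}. We fix a
compatible metric $\sigma$ on $X$ for which $\HH=\HH_\sigma$ is finite. All
metric notions in this section refer to $\sigma$.

\subsection{The path $\kappa$}
Part (b) of the first lemma is needed only when $\Cut(a,b)$ is uncountable.

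\begin{lemma}\label{L:path}
There is a light Lipschitz surjection $\kappa:I\to X$ with $\kappa(0)=a$ and
$\kappa(1)=b$ such that the following hold.
\begin{enumerate}
\item[(a)] $\HH$-almost every point of $X$ has at most two preimages.
\item[(b)] Let $\nu$ be a non-atomic Borel probability measure on $X$ with
 $\nu(\Cut(a,b))=1$. Then $w(x)=\nu(\Cut(a,x))$ is continuous on $X$ and locally
 constant off the support of $\nu$, and $w\circ\kappa$ is non-decreasing from
 $0$ to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_0$ be an arc from $a$ to $b$, or $A_0=\{a\}$ if $a=b$, and let
$\{p_1,p_2,\dots\}$ be dense in $X$. For $n\ge1$ follow an arc from $p_n$ to $a$
until it first meets $A_0\cup\dots\cup A_{n-1}$, and call this initial part
$A_n$; it may be a single point. Let $\kappa_0$ run through $A_0$ from $a$ to
$b$ at unit speed. Obtain $\kappa_n$ from $\kappa_{n-1}$ by inserting, at one
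visit to the point where $A_n$ is attached, a unit speed trip along $A_n$ to
$p_n$ and back. Any two of the $A_i$ share at most one point, so the
Lipschitz-$1$ path $\kappa_n:[0,\ell_n]\to X$ satisfies
$\abs{\kappa_n^{-1}(B)}\le2\HH(B)$ for all Borel sets $B$. In particular,
$\ell=\lim\ell_n$ is finite.

Extend each $\kappa_n$ to $[0,\ell]$ by the value $b$. By the Arzel\`a--Ascoli
theorem, a subsequence converges uniformly to a Lipschitz-$1$ path $\kappa$ from
$a$ to $b$. Its image contains every $p_n$, so it equals $X$. If $B$ is closed
and $U\supseteq B$ is open, then $\kappa^{-1}(B)\subseteq\kappa_n^{-1}(U)$ for
infinitely many $n$, and $\abs{\kappa_n^{-1}(U)}\le2\HH(U)+\ell-\ell_n$. Letting
$n\to\infty$ and then shrinking $U$ to $B$, we get
\begin{equation}\label{E:two}
 \abs{\kappa^{-1}(B)}\le2\HH(B)\qquad\text{for every closed }B\subseteq X.
\end{equation}
Applied to singletons, this shows that $\kappa$ is light. It suffices to prove
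(a) and (b) for this path, since its domain can then be rescaled to $I$.

(a) Let $J_1,J_2,J_3$ be disjoint closed intervals in $[0,\ell]$ and let
$B=\bigcap_i\kappa(J_i)$. Each set $J_i\cap\kappa^{-1}(B)$ is mapped onto $B$,
so it has measure at least $\HH(B)$. By \eqref{E:two}, $3\HH(B)\le2\HH(B)$,
that is, $\HH(B)=0$. Countably many such sets $B$ cover all points with three or
more preimages.

(b) Clearly $w(a)=0$ and $w(b)=1$. If $x,y$ lie in a connected Borel set $S$,
then $\Cut(a,x)$ and $\Cut(a,y)$ coincide outside $S$, and so
\begin{equation}\label{E:w}
 \abs{w(x)-w(y)}\le\nu(S).
\end{equation}
Taking for $S$ small connected open sets, we see that $w$ is continuous, and
locally constant off the support of $\nu$. Since $\nu$ is non-atomic and carried
by $A_0$, \eqref{E:w} shows that $w$ is constant on each $A_n$ with $n\ge1$.
A point $x\in A_0$ splits $A_0$ into subarcs $A'\ni a$ and $A''\ni b$. By
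\eqref{E:w} we have $w(x)\le\nu(A')$ and $1-w(x)\le\nu(A'')=1-\nu(A')$, hence
$w(x)=\nu(A')$. Thus $w\circ\kappa_0$ is non-decreasing. The inserted trips only
add constant pieces, so every $w\circ\kappa_n$ is non-decreasing, and so is
$w\circ\kappa$.
\end{proof}

\subsection{Bumps}
Fix $\kappa$ as in Lemma~\ref{L:path}. A continuous function $v:I\to I$ will be
called a \emph{bump} if there are one or two disjoint closed intervals, its
\emph{bases}, such that $v$ vanishes outside them and on each of them is first
non-decreasing and then non-increasing. Note that $\var_Iv\le4$.

\begin{lemma}\label{L:bumps}
There is a countable set $D\subseteq X\setminus\{a,b\}$ with the following
properties.
\begin{enumerate}
\item[(a)] Every non-degenerate subcontinuum of $X$ contains infinitely many
 points of $D$.
\item[(b)] For each $x\in D$ and each neighborhood $U$ of $x$ there is a
 continuous $g:X\to I$ such that $g(x)=1$, $g$ vanishes outside $U$, $g$ is
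 locally constant at every point of $D$, and $g\circ\kappa$ is a bump with bases
 in $\kappa^{-1}(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in X$ put $h=h_p=\sigma(p,\cdot)$ and $F=h\circ\kappa$. For $J\in\CCc_I$
let $E_J$ be the measurable set of values which $F$ takes exactly once on $J$.
Call $y\in\RRR$ \emph{good for $p$} if
\begin{enumerate}
\item[(i)] $F^{-1}(y)$ is finite;
\item[(ii)] each point of $h^{-1}(y)$ differs from $a,b$ and has at most two
 preimages under $\kappa$;
\item[(iii)] $y$ is a density point of $E_J$ whenever $y\in E_J$ and $J$ has
 rational ends.
\end{enumerate}
Almost every $y$ is good. Indeed, (i) follows from Banach's theorem, (ii) from
Lemma~\ref{L:path}(a) and the fact that $h$ is Lipschitz, and (iii) from the
Lebesgue density theorem. Let $p$ run through a countable dense subset of $X$,
and for each $p$ let $y$ run through a countable dense set of numbers good for
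$p$. Define $D$ as the union of the resulting finite sets $h_p^{-1}(y)$.

(a) A non-degenerate continuum is mapped by one of these functions $h_p$ onto a
non-degenerate interval, which contains infinitely many of the chosen numbers
$y$.

(b) Let $x\in h^{-1}(y)$, where $h=h_p$ and $y$ is good for $p$. The one or two
points $t_i$ of $\kappa^{-1}(x)$ lie in $(0,1)$. By (i) there are disjoint
closed intervals $J_i\subseteq(0,1)$ with rational ends such that
$$
 t_i\in\interior J_i,\qquad J_i\cap F^{-1}(y)=\{t_i\},\qquad
 \kappa(J_i)\subseteq U.
$$
The compact sets $Y=\kappa(\bigcup_iJ_i)$ and
$Z=\kappa(I\setminus\bigcup_i\interior J_i)$ cover $X$. We have
$Y\cap h^{-1}(y)=\{x\}$ and $x\notin Z$, so there is $\eta>0$ with
$\abs{h-y}>\eta$ on $Y\cap Z$. By (iii), $y$ is a density point of
$\bigcap_iE_{J_i}$. Since $h(D)$ is countable, there is a compact set
$$
 K\subseteq\Bigl((y-\eta,y+\eta)\cap\bigcap_iE_{J_i}\Bigr)\setminus h(D)
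$$
which has positive measure on each side of $y$. Put
$\Theta(z)=\abs{K\cap(-\infty,z]}$. Let $\tau:[0,\abs K]\to I$ be the tent
function with value $0$ at both ends and peak $1$ at $\Theta(y)$. Define
$$
 g=\tau\circ\Theta\circ h\quad\text{on }Y,\qquad g=0\quad\text{on }Z.
$$
The two formulas agree on $Y\cap Z$. Both are continuous and, as
$K\cap h(D)=\emptyset$, locally constant at the points of $D$. Hence $g$ has
these properties too. Moreover $g(x)=1$, and $g=0$ outside $Y\subseteq U$.

To see that $g\circ\kappa$ is a bump with bases $J_i$, it is enough to check
that $\Theta\circ F$ is monotone on $J_i=[s,t]$. Assume $F(s)\le F(t)$, the
other case being symmetric. Suppose that $s\le s'<t'\le t$ and $F(s')>F(t')$.
Every $z\in(F(t'),F(s'))$ is attained by $F$ in $(s',t')$. It is attained once
more: in $[s,s')$ if $z\ge F(s)$, and in $(t',t)$ if $z<F(s)$. So $z\notin K$,
and therefore $\Theta(F(s'))=\Theta(F(t'))$. Thus $\Theta\circ F$ is
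non-decreasing on $J_i$.
\end{proof}

\subsection{Adding a bump}
The next lemma is the source of the uniform constants.

\begin{lemma}\label{L:perturb}
Let $8\le M<M'$. Let $f:I\to\RRR$ be piecewise monotone and $M$-tame, and let
$v$ be a bump such that $f$ is constant on each base of $v$. Then $f+\eps v$ is
piecewise monotone, and it is $M'$-tame whenever $\abs\eps$ is small enough.
\end{lemma}

\begin{proof}
Divide $I$ into the least possible number of intervals on which $f$ is monotone,
and let $T\subseteq(0,1)$ be the set of division points. By minimality, $f$ is
not constant between two consecutive points of $T$. So there is $\eta>0$ such
that every $J\in\CCc_I$ with $\abs{f(J)}<\eta$ contains at most one point of
$T$. Let $S$ consist of the ends of the bases of $v$ and of one maximum point of
$v$ in each base; then $\#S\le6$. The function $\tilde f=f+\eps v$ is monotone
on each of the intervals into which $T\cup S$ divides $I$, because there one
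summand is constant and the other is monotone.

Let $J\in\CCc_I$. If $\abs{f(J)}<\eta$, then $J$ splits into at most eight
intervals on which $\tilde f$ is monotone, so
$\var_J\tilde f\le8\abs{\tilde f(J)}$. If $\abs{f(J)}\ge\eta$, then for
$\abs\eps\le(M'-M)\eta/(M'+4)$ we have
\[
 \var_J\tilde f\le M\abs{f(J)}+4\abs\eps
 \le M'\bigl(\abs{f(J)}-\abs\eps\bigr)\le M'\abs{\tilde f(J)}.\qedhere
\]
\end{proof}

\subsection{The construction of $\psi$}

\begin{proof}[Proof of Proposition~\ref{P:light}]
Enumerate the set $D$ of Lemma~\ref{L:bumps} as $x_1,x_2,\dots$, and fix
$0<\delta\le1$. If $\Cut(a,b)$ is countable, put $u_0=0$. Otherwise choose a
non-atomic probability measure $\nu$ on a Cantor set contained in
$\Cut(a,b)\setminus D$, and let $u_0$ be the function $w$ of
Lemma~\ref{L:path}(b). We construct continuous functions $u_n:X\to I$ such that
\begin{enumerate}
\item[(i)] $u_n$ is locally constant at every point of $D$;
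\item[(ii)] $u_n\circ\kappa$ is piecewise monotone and $(9-2^{-n})$-tame.
\end{enumerate}
Both conditions hold for $n=0$. Put $\eps_0=\delta/2$.

Given $u_{n-1}$, choose $0<r_n<1/n$ so that the closed ball with center $x_n$
and radius $r_n$ misses $a,b$ and $u_{n-1}$ is constant on it. Let $g_n$ be
given by Lemma~\ref{L:bumps}(b) for $x_n$ and the corresponding open ball. Put
$$
 u_n=u_{n-1}\pm\eps_ng_n,\qquad 0<\eps_n\le\eps_{n-1}/4,
$$
with the plus sign if and only if $u_{n-1}(x_n)\le1/2$. Then $u_n$ has values in
$I$ and satisfies (i). By Lemma~\ref{L:perturb} we can take $\eps_n$ so small
that (ii) holds.

The functions $u_n$ converge uniformly to a function $u:X\to I$ such that
$u(a)=0$, $u(b)=u_0(b)$ and $u\circ\kappa$ is $9$-tame. We claim that $u$ is
light. A non-degenerate continuum $C\subseteq X$ contains $x_n$ for infinitely
many $n$; take such an $n$ with $2/n$ less than the diameter of $C$. Being
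connected, $C$ contains a point $z$ with $\sigma(x_n,z)=r_n$. Then
$\abs{u_n(x_n)-u_n(z)}=\eps_n$, and so
$$
 \abs{u(x_n)-u(z)}\ge\eps_n-\sum_{m>n}\eps_m\ge\tfrac23\eps_n>0.
$$
Thus $\psi=u/\max u$ is a light surjection onto $I$, $\psi(a)=0$, and
$\psi\circ\kappa$ is $9$-tame. If $\Cut(a,b)$ is uncountable, then $u(b)=1$, so
$\psi=u$ and
\[
 \var_I(\psi\circ\kappa)\le\var_I(u_0\circ\kappa)+4\sum_{n\ge1}\eps_n
 \le1+\tfrac23\delta.\qedhere
\]
\end{proof}

\section{The metric and Lipschitz maps from/to the interval}\label{S:metric}

From now on we need only the statement of Proposition~\ref{P:light}; the metric
$\sigma$ plays no further role.

\begin{proposition}\label{P:metric}
Let $a,b$ be points of a non-degenerate totally regular continuum $X$. There are
a compatible convex metric $d$ with $\HH_d(X)=1$ and Lipschitz-$9$ surjections
$\varphi:I\to X$, $\psi:X\to I$ such that $\varphi(0)=a$, $\varphi(1)=b$,
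$\psi(a)=0$ and
\begin{equation}\label{E:key}
 \tfrac19\abs J\le\HH_d(\varphi(J))\le9\cdot\abs{\psi\circ\varphi(J)}
 \qquad\text{for every }J\in\CCc_I.
\end{equation}
If $\Cut(a,b)$ is uncountable and $0<\delta\le1$, one can also have $\psi(b)=1$
and $d(a,b)>1/(1+\delta)$.
\end{proposition}

\begin{proof}
Take $\kappa$ and $\psi$ from Proposition~\ref{P:light} and put
$V=\var_I(\psi\circ\kappa)\in[1,9]$. The function $\psi\circ\kappa$ is
continuous and constant on no interval from $\CCc_I$, so
$\lambda(t)=V^{-1}\var_{[0,t]}(\psi\circ\kappa)$ is an increasing homeomorphism
of $I$. For $\varphi=\kappa\circ\lambda^{-1}$ we have
$\var_J(\psi\circ\varphi)=V\abs J$, and hence
\begin{equation}\label{E:speed}
 \tfrac19V\abs J\le\abs{\psi\circ\varphi(J)}\le V\abs J
 \qquad\text{for every }J\in\CCc_I.
\end{equation}

A \emph{chain} from $x$ to $y$ is a finite sequence
$(s_1,t_1),\dots,(s_m,t_m)$ of pairs of points of $I$ with $\varphi(s_1)=x$,
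$\varphi(t_i)=\varphi(s_{i+1})$ for $i<m$, and $\varphi(t_m)=y$. Its \emph{cost}
is $V\sum_i\abs{t_i-s_i}$. Let $d_0(x,y)$ be the infimum of the costs of such
chains. This is a pseudometric for which $\varphi$ is Lipschitz-$V$. The
$\varphi$-images of the intervals with ends $s_i,t_i$ together form a continuum
$C$ containing $x$ and $y$, and by \eqref{E:speed}, $\abs{\psi(C)}$ is at most
the cost of the chain. In particular, $\psi$ is Lipschitz-$1$ for $d_0$.

If $d_0(x,y)=0$, we thus get continua $C_n\ni x,y$ with
$\abs{\psi(C_n)}\to0$. A subsequence converges to a continuum which contains
$x,y$ and on which $\psi$ is constant. Since $\psi$ is light, $x=y$. So $d_0$ is
a metric. The map $\varphi:I\to X$ is a quotient map and is continuous into
$(X,d_0)$. Hence the identity $X\to(X,d_0)$ is continuous, and by compactness it
is a homeomorphism. By splitting one of its pairs, any chain can be cut into two
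chains of equal cost. So $\max\{d_0(x,z),d_0(z,y)\}$ has infimum at most
$d_0(x,y)/2$ over $z\in X$, and a point $z$ where it is attained is a midpoint.
Thus $d_0$ is convex.

Since $\varphi$ and $\psi$ are surjective, the number $c=\HH_{d_0}(X)$ satisfies
$1\le c\le V$. Put $d=d_0/c$. Then $\HH_d(X)=1$, and with respect to $d$ we have
$\Lip(\varphi)\le V/c\le9$ and $\Lip(\psi)\le c\le9$. By \eqref{E:speed},
$$
 \frac{\abs J}9\le\frac{V\abs J}{9c}\le\frac{\abs{\psi\circ\varphi(J)}}c
 \le\HH_d(\varphi(J))\le\frac{V\abs J}c\le9\cdot\abs{\psi\circ\varphi(J)},
$$
which is \eqref{E:key}. Finally, if $\psi(b)=1$ and $V<1+\delta$, then
$d(a,b)\ge1/c\ge1/V>1/(1+\delta)$.
\end{proof}

\begin{remark}
Proposition~\ref{P:metric} corresponds to \cite[Proposition~25]{Spi}. We have
not optimized the constant $9$. The construction in \cite{Spi} allows any
Lipschitz constant greater than $2$ at this point, but Theorems~\ref{T:C} and
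\ref{T:D} require only that the constants be universal.
\end{remark}

\section{Proofs of the main results}\label{S:main}

If $J\in\CCc_I$, then $f_k(J)\in\CCc_I$. Moreover, either $J$ contains one of
the $k$ intervals on which $f_k$ is affine, or it is covered by two of them.
Therefore
\begin{equation}\label{E:fk}
 f_k(J)=I\qquad\text{or}\qquad\abs{f_k(J)}\ge\tfrac k2\abs J.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Let $d$, $\varphi_{X,a,b}$ and $\psi_{X,a,b}$ be given by
Proposition~\ref{P:metric} with $\delta=1$. Then (a) holds. The members of
$\CCc$ are non-degenerate by \eqref{E:key}, and $\CCc$ is dense because
$\varphi_{X,a,b}$ is a continuous surjection. This proves (b).

Given $\varrho>1$, let $k$ be the least odd integer with $k\ge18\varrho$; then
$k<20\varrho$. The maps $\varphi$ and $\psi$ in (c) are surjective and
Lipschitz-$9k$, hence Lipschitz-$180\varrho$. As $f_k$ fixes $0$ and $1$, they
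take the required values, and (d) holds.

Let $J\in\CCc_I$. Then $\varphi(J)\in\CCc$. If $\varphi(J)\ne X$, then
$f_k(J)\ne I$, and \eqref{E:key} and \eqref{E:fk} give
$$
 \HH_d(\varphi(J))\ge\tfrac19\abs{f_k(J)}\ge\tfrac k{18}\abs J
 \ge\varrho\abs J.
$$
Now let $C\in\CCc$. By \eqref{E:key}, the interval $\psi_{X,a,b}(C)$ has length
at least $\HH_d(C)/9>0$. So $\psi(C)\in\CCc_I$, and by \eqref{E:fk} either
$\psi(C)=I$ or
\[
 \abs{\psi(C)}\ge\tfrac k{18}\HH_d(C)\ge\varrho\cdot\HH_d(C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}]
Let $\psi:X\to I$ and $\varphi:I\to X'$ be the maps of Theorem~\ref{T:C}(c) for
$(X,a,b)$ and $(X',a',b')$, respectively. The composition $f=\varphi\circ\psi$
is a Lipschitz-$(180\varrho)^2$ surjection, takes the required values at $a$ and
$b$, and sends members of $\CCc_{X,a,b}$ to members of $\CCc_{X',a',b'}$. If
$C\in\CCc_{X,a,b}$ and $f(C)\ne X'$, then $\psi(C)\ne I$. So each of the two
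maps multiplies the length by at least $\varrho$, and the length of $f(C)$ is at
least $\varrho^2$ times that of $C$.
\end{proof}

\end{document}
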